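\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cb{\mathrm{cb}}
\def\eps{\varepsilon}
\def\Rado{\cR_{\mathrm{Rado}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\inj}{inj}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}

\title{Universality of tolerance operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the operator systems attached by Connes and van Suijlekom to tolerance relations are universal. Every operator system of matrices defined over $\Q(i)$, such as a Toeplitz system, is a unital completely positive retract of the operator system of a finite tolerance relation. For an arbitrary operator system of matrices this holds up to an arbitrarily small error.

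We then prove an analogue of Milutin's theorem for the relation $d(x,y)<\eps$, with $\eps$ below the injectivity radius. The operator systems of all complete manifolds of constant curvature and dimension at least five are completely isomorphic, as operator spaces with involution, to that of the countable random graph. For the weak* closures the same holds on every closed Riemannian manifold of dimension at least five.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study which structures occur inside the operator system of a tolerance relation, and how much geometry survives in the underlying operator space. Connes and van Suijlekom have proposed two ways to describe a space of which one has limited knowledge. A cutoff in momentum gives a spectral truncation \cite{CS21}, which is an operator system of matrices. A cutoff in position gives the reflexive and symmetric relation
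$$
\cR_\eps=\{(x,y)\mid d(x,y)<\eps\}
$$
and the operator system $E(\cR_\eps)$ of compact operators spanned by kernels supported in it \cite{CS22}. The central problem posed in \cite{CS22} is to understand what this system remembers of the metric; see \cite{CK26} for the wider programme.

For the algebra $C(X)$ the corresponding problem has two classical answers. By the Banach--Stone theorem its isometry class determines $X$. By Milutin's theorem \cite{Mil66} its isomorphism class is the same for all uncountable compact metric spaces. The known results on tolerance relations are of the first kind. A finite relation is determined by its operator system \cite{OP15}, and up to duplication of points by the Morita class of that system \cite{EKT21}, while the propagation number of $E(\cR_\eps)$ measures the diameter \cite{CS22}. We give an answer of the second kind. If $M$ is a complete manifold of constant curvature and dimension at least five, and $\eps<\inj(M)$, then
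$$
E(\cR_\eps)\cong E(\Rado)
$$
as operator spaces with involution (Theorem \ref{thm:milutin}). Here $\Rado$ is the tolerance relation on $\N$ obtained by tossing a coin for each pair of distinct points. So the resolution, the sign of the curvature, the topology and even the dimension are lost. For the weak* closures we obtain the same conclusion on all closed Riemannian manifolds of dimension at least five (Theorem \ref{thm:weak}).

The reason is that these systems are universal, although the relation $\cR_\eps$ is very far from random. Most large finite patterns of zeros and ones do not occur in it. Nevertheless, the space of compact matrices with \emph{any} prescribed zero pattern is an almost contractively complemented subspace of $E(\cR_\eps)$ on $\R^5$.

Universality also holds in the category of operator systems. We prove that every operator system $F\subseteq M_N(\C)$ with a basis over $\Q(i)$ is the range of a unital completely positive projection on the system of a finite tolerance relation (Theorem \ref{thm:retract}). In other words, every such noncommutative graph is a retract of a classical one. This gives a link between the two kinds of cutoff. Such a link is asked for on physical grounds in \cite[Section 4.2]{CS22}, where stable equivalence is ruled out for the circle.

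The closest precedent for the isomorphism theorems is due to Arias. He showed that all infinite nest algebras on a separable Hilbert space are completely isomorphic \cite{Ari92}, whereas their trace class parts need not be isomorphic \cite{Ari93}. Like him we use Pe{\l}czy\'nski's decomposition method \cite{Pel60}. An individual retraction, from a graph operator system onto a Namioka--Phelps test system, appears in the work of Dor-On and Russell \cite{DR26}. We also borrow Elekes' lattice of points and lines \cite{Ele02}, thickened as in examples for the Falconer problem ({\em cf.} \cite{IS10}), and Rychkov's idea of a reproducing formula with kernels supported in a cone \cite{Ryc99}.

\medskip

The plan is the following. Section \ref{sect:prelim} fixes notation and recalls the decomposition method. In Section \ref{sect:finite} we prove the retraction theorem, using bonds in large powers of a finite perfect group. In Section \ref{sect:radon} we show how to remove incidences between points and lines while hardly changing the Radon transform. This is applied to Riemannian manifolds in Section \ref{sect:manifolds}.

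\section{Preliminaries on tolerance relations and retracts}
\label{sect:prelim}

We refer to \cite{Pau02} for completely bounded and unital completely positive (ucp) maps. A \emph{complete isomorphism} is a completely bounded bijection with completely bounded inverse.

\subsection{Relations and patterns}

Let $X$ be a locally compact metric space with a Radon measure of full support, and let $\cR\subseteq X\times X$ be an open tolerance relation. As in \cite{CS22}, $E(\cR)$ is the norm closure in $\cK(L^2(X))$ of the operators with kernel in $C_c(\cR)$. Approximation in the Hilbert--Schmidt norm shows that
\begin{equation}
\label{eq:span}
E(\cR)=\overline{\mathrm{span}}\,\bigl\{\ket\xi\bra\zeta \bigm| \xi\in L^2(K),\ \zeta\in L^2(L),\ K\times L\subseteq\cR \text{ compact}\bigr\}.
\end{equation}

A \emph{pattern} is a subset $\Gamma\subseteq I\times J$ with $I,J$ countable. We call it finite if $I$ and $J$ are finite. Let $\cK(\Gamma)$ be the space of compact operators $\ell^2(J)\to\ell^2(I)$ whose matrix vanishes outside $\Gamma$. The finitely supported matrices are dense in it. For a tolerance relation on a countable set we have $E(\cR)=\cK(\cR)$. A disjoint union of patterns gives the $c_0$-sum of the corresponding spaces.

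\begin{defn}
An operator space $F$ is a \emph{$c$-retract} of an operator space $E$ if there are maps $T:F\to E$ and $S:E\to F$ with $ST=\mathrm{id}$ and $\|S\|_\cb\|T\|_\cb\le c$. We write $F\prec E$ if this holds for some $c$. If $E$ is self-adjoint and $S((Tz)^*)=0$ for all $z$, we call the retract \emph{off-diagonal}. If $E,F$ are unital operator systems and $S,T$ are ucp, we speak of a \emph{ucp retract}.
\end{defn}

\begin{ex}
\label{ex:rado}
The countable random graph is almost surely isomorphic to the Rado graph, which contains every countable graph as an induced subgraph \cite{ER63,Rad64}. Let $\Rado$ be its edge relation together with the diagonal. Every pattern $\Gamma$ is the restriction of $\Rado$ to a product of two disjoint sets. Hence $\cK(\Gamma)$ is an off-diagonal $1$-retract of $E(\Rado)$.
\end{ex}

\subsection{The decomposition method}

For an operator space $\cU$ let $\widehat\cU$ be the self-adjoint space of all matrices $[z,w]=\left(\begin{smallmatrix}0&z\\ w^*&0\end{smallmatrix}\right)$ with $z,w\in\cU$.

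\begin{lma}
\label{lma:pel}
Let $\cU$ be completely isometric to $c_0(\cU)$ or to $\ell^\infty(\cU)$, and let $E$ be a closed self-adjoint space of operators. If $E\prec\cU$ and $\cU$ is an off-diagonal retract of $E$, then there is a $*$-preserving complete isomorphism $E\cong\widehat\cU$.
\end{lma}
\proof
Let $T_0,S_0$ implement $E\prec\cU$, and let $T,S$ implement the off-diagonal retract. The maps
\begin{align*}
y&\mapsto[T_0y,T_0(y^*)], & [z,w]&\mapsto\tfrac12\bigl(S_0z+(S_0w)^*\bigr),\\
[z,w]&\mapsto Tz+(Tw)^*, & y&\mapsto[Sy,S(y^*)]
\end{align*}
are completely bounded and $*$-preserving. In each line the second map is a left inverse of the first. So $\widehat\cU\cong E\oplus F_1$ and $E\cong\widehat\cU\oplus F_2$ for self-adjoint spaces $F_1,F_2$. In the $c_0$ case it follows that
$$
E\cong\widehat\cU\oplus\widehat\cU\oplus F_2\cong\widehat\cU\oplus E\cong c_0(E)\oplus c_0(F_1)\oplus E\cong c_0(E)\oplus c_0(F_1)\cong\widehat\cU .
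$$
The $\ell^\infty$ case is identical.
\endproof

\section{Operator systems of matrices and finite tolerance relations}
\label{sect:finite}

We will find the required relations among Cayley graphs. Let $H$ be a finite group and let $\Omega\subseteq H$ be a bond in the sense of \cite{CS22}, that is, a symmetric subset containing the unit. Its operator system $E(\Omega,H)$ is the span of $\Omega$ in $C^*(H)$.

\begin{lma}
\label{lma:cayley}
The system $E(\Omega,H)$ is a ucp retract of $E(\cR)$ for the tolerance relation $\cR=\{(x,y)\mid xy^{-1}\in\Omega\}$ on $H$.
\end{lma}
\proof
The left regular representation $\lambda$ maps $E(\Omega,H)$ into $E(\cR)$. Averaging over conjugation by right translations is a conditional expectation onto $\lambda(C^*(H))$, and it maps the matrix unit $e_{xy}$ to $\lambda(xy^{-1})/|H|$.
\endproof

\subsection{Tuples with prescribed sum in a finite group}

Let $N\ge8$ be a multiple of $4$. Let $G\subseteq U(N)$ be the group of monomial matrices whose underlying permutation is even, and whose non-zero entries lie in $\{\pm1,\pm i\}$ and have product $1$.

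\begin{lma}
The group $G$ is perfect and contains the scalar $i$. Its defining representation $\iota$ is irreducible.
\end{lma}
\proof
We have $G=\Delta\rtimes A_N$, where the diagonal subgroup $\Delta$ is generated by the matrices $d_{jk}$ with $i$ at place $j$, $-i$ at place $k$ and $1$ elsewhere. If a $3$-cycle $s$ sends $j$ to $k$ and fixes $l$, then $sd_{jl}s^{-1}d_{jl}^{-1}=d_{kj}$. Since $A_N$ is perfect, so is $G$. The scalar $i$ lies in $G$ because $i^N=1$. Finally, $\Delta$ acts on the coordinate lines by distinct characters, and $A_N$ permutes these lines transitively.
\endproof

Fix an even integer $m\ge4$ and let $\nu\in C^*(G^m)$ be the uniform probability measure on
$$
Z=\{\gamma\in G^m\mid \gamma_1+\dots+\gamma_m=0 \text{ in } M_N(\C)\}.
$$

\begin{lma}
\label{lma:gap}
There is $0<\theta<1$ such that $\|\pi(\nu)\|\le\theta$ for every non-trivial irreducible representation $\pi=\pi_1\otimes\dots\otimes\pi_m$ of $G^m$. If exactly one factor is non-trivial, then $\pi(\nu)=0$.
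\end{lma}
\proof
The set $Z$ is invariant under the diagonal action of $G$ by left multiplication. So each coordinate is uniformly distributed, which proves the second claim.

If $\|\pi(\nu)\|=1$, there is a unit vector $\xi$ for which $\pi(\gamma)\xi$ does not depend on $\gamma\in Z$. Then $\xi$ is fixed by $Z^{-1}Z$. Comparing the tuples $(1,-1,1,-1,\dots)$ and $(h,-h,1,-1,\dots)$, we see that $Z^{-1}Z$ contains $(h,h,1,\dots,1)$ for all $h\in G$, as well as its permutations. The commutator of $(h,h,1,\dots,1)$ and $(k,1,k,1,\dots,1)$ is $([h,k],1,\dots,1)$. As $G$ is perfect, $Z^{-1}Z$ generates $G^m$, and so $\pi$ is trivial. Since there are finitely many $\pi$, the first claim follows.
\endproof

Now let $n\ge 2m$ be a multiple of $m$. For $t\in G^m$ let $\mu_t\in C^*(G^n)$ be the average of $t\otimes\nu^{\otimes(n/m-1)}$ over all permutations of the $n$ coordinates. This probability measure is supported on tuples whose sum equals $t_1+\dots+t_m$.

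\begin{lma}
\label{lma:mixing}
Let $t,t'\in G^m$ and $f=n(\mu_t-\mu_{t'})$. Let $\pi=\pi_1\otimes\dots\otimes\pi_n$ be an irreducible representation of $G^n$ with exactly $s$ non-trivial factors.
\begin{enumerate}
\item If $s=1$ and the non-trivial factor is $\rho$, then $\pi(f)=\sum_j(\rho(t_j)-\rho(t'_j))$.
\item If $s\ne1$, then $\|\pi(f)\|\le C(\log n)^3/n$, where $C$ depends only on $G$ and $m$.
\end{enumerate}
\end{lma}
\proof
Call a coordinate \emph{marked} if its factor is non-trivial. Distribute the coordinates uniformly at random over ordered blocks $b=0,\dots,n/m-1$ of length $m$, and let $\pi^b$ be the resulting representation of $G^m$ on block $b$. Then $\pi(\mu_t-\mu_{t'})$ is the expectation of an operator which, up to the order of the tensor factors, is
$$
Y=\bigl(\pi^0(t)-\pi^0(t')\bigr)\otimes\bigotimes_{b\ge1}\pi^b(\nu).
$$
By Lemma \ref{lma:gap} we have $Y=0$ unless block $0$ contains a marked coordinate and no other block contains exactly one. This settles $s=0$. It also gives (1), as the marked coordinate takes each place in block $0$ with probability $1/n$.

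At least $s/m$ blocks contain marked coordinates, so $\|Y\|\le2\theta^{s/m-1}$. This is at most $2/n^2$ when $s\ge s_0:=m+2m\log n/\log(1/\theta)$. Suppose that $2\le s<s_0$ and $Y\ne0$. Then either two marked coordinates lie in block $0$, or one lies in block $0$ and two others share a block. This has probability at most
$$
s^2\frac{m^2}{n^2}+s^3\frac{m^2}{n(n-2)}=O\Bigl(\frac{(\log n)^3}{n^2}\Bigr).
$$
Since $\|Y\|\le2$, we obtain (2).
\endproof

\subsection{The retraction theorem}

We call a unital operator system $F\subseteq M_N(\C)$ \emph{rational} if it is spanned by matrices with entries in $\Q(i)$. We write $\tau$ for the normalized trace.

\begin{thm}
\label{thm:retract}
Every rational operator system $F\subseteq M_N(\C)$ is a ucp retract of $E(\cR)$ for a tolerance relation $\cR$ on a finite set.
\end{thm}
\proof
Replacing $F$ by $F\otimes1_8$, we may assume that $N$ is as above. By Gram--Schmidt over $\Q$, the system $F$ has a trace-orthogonal basis $1,z_1,\dots,z_r$ of hermitian matrices with entries in $\Z[i]$. The set
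$$
\Omega=\{\gamma\in G^n\mid\gamma_1+\dots+\gamma_n\in F\}
$$
is a bond, because $F$ is unital and self-adjoint. Let $\iota_l(\gamma)=\gamma_l$. The average $S=\frac1n\sum_l\iota_l$ of these representations is ucp and maps $E(\Omega,G^n)$ into $F$. By Lemma \ref{lma:cayley} it suffices to find a ucp right inverse of $S$ for some $n$.

For $z\in M_N(\C)$ and an irreducible representation $\rho$ of $G$, Schur orthogonality gives
\begin{equation}
\label{eq:schur}
\frac N{|G|}\sum_{g\in G}\tr(zg^{-1})\rho(g)=\begin{cases}z&\text{if }\rho=\iota,\\0&\text{if }\rho\not\cong\iota.\end{cases}
\end{equation}
Moreover $\sum_g\overline{\tr(zg^{-1})}\,g=0$, since this sum changes sign under $g\mapsto ig$.

Choose a positive integer $c\ge\max_{k,g}|\tr(z_kg^{-1})|$ and put $m=c|G|$. For $z\in\{0,z_k,-iz_k\}$ let $t(z)$ be a tuple in which each $g\in G$ occurs exactly $c+\mathrm{Re}\tr(zg^{-1})$ times. By the identities above it has length $m$ and sum $|G|z/(2N)\in F$. Therefore
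$$
f_k=\frac{Nn}{|G|}\Bigl((\mu_{t(z_k)}-\mu_{t(0)})+i(\mu_{t(-iz_k)}-\mu_{t(0)})\Bigr)
$$
belongs to $E(\Omega,G^n)$. Lemma \ref{lma:mixing} and \eqref{eq:schur} show that $\iota_l(f_k)=z_k$ for all $l$, and that $\|\pi(f_k)\|=O((\log n)^3/n)$ uniformly over all other irreducible representations $\pi$.

Define $T:F\to E(\Omega,G^n)$ by $T1=1$ and $Tz_k=\frac12(f_k+f_k^*)$. Then $\iota_lT=\mathrm{id}$ for each $l$, so $ST=\mathrm{id}$. To see that $T$ is completely positive, it remains to consider $\pi T$ for the other irreducible $\pi$. This map is the restriction to $F$ of
$$
y\in M_N(\C)\mapsto\tau(y)1+\sum_k\tau(z_ky)\,b_k,\qquad b_k=\pi(Tz_k)/\tau(z_k^2).
$$
Its Choi matrix is $\frac1N\bigl(1+\sum_kz_k^t\otimes b_k\bigr)$. The $b_k$ are hermitian and tend to $0$ as $n\to\infty$, uniformly in $\pi$. So all these Choi matrices are positive for large $n$.
\endproof

\begin{corl}
\label{corl:approx}
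For every unital operator system $F\subseteq M_N(\C)$ and every $\eta>0$ there are a finite tolerance relation $\cR$ and ucp maps $T:F\to E(\cR)$, $S:E(\cR)\to F$ with $\|ST-\mathrm{id}\|_\cb<\eta$.
\end{corl}
\proof
Fix a small $\delta>0$. By perturbing a hermitian basis we find unital $*$-preserving linear bijections $\vartheta$ of $M_N(\C)$, arbitrarily close to the identity, for which $F'=\vartheta(F)$ is rational. If $\vartheta$ is close enough, the two maps $(1-\delta)\vartheta^{\pm1}+\delta\,\tau(\cdot)1$ have positive Choi matrices. They restrict to ucp maps between $F$ and $F'$ whose composition is close to the identity. Now apply Theorem \ref{thm:retract} to $F'$.
\endproof

\begin{ex}
The Toeplitz systems $C(S^1)^{(N)}$ of \cite{CS21} are rational. Each is thus a ucp retract of a finite tolerance system, and its state space is an affine retract of the state space of that system. Corollary \ref{corl:approx} applies to every finite-dimensional spectral truncation.

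One can also pass to Euclidean space. By perturbing a regular simplex, any finite tolerance relation is realized as $d(x,y)<\eps$ on a finite subset of some $\R^k$ in which no distance equals $\eps$. Compression to unit vectors supported near these points shows that every rational system is a retract, by completely positive contractions, of $E(\cR_\eps)$ on some $\R^k$.
\end{ex}

\section{Patterns and the Radon transform}
\label{sect:radon}

In the last example the dimension grows with the operator system. To keep it fixed, and to treat infinite patterns, we will represent each row index by a set of points in the plane and each column index by a set of lines.

\subsection{Sets without incidences}

Let $Q=[-1,1]^2$ and
$$
\sigma(p,q)=p_2+q_2-p_1q_1\qquad(p,q\in Q).
$$
The equation $\sigma(p,q)=0$ says that the point $p$ lies on a line with parameters $q$. For $f\in L^2(Q)$, extended by zero, put
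$$
(\Phi f)(p)=\int_{-1}^1f(s,p_1s-p_2)\,ds .
$$
Restricting to $p\in Q$ we get a non-zero bounded self-adjoint operator $\Phi$ on $L^2(Q)$. It satisfies $1_c\Phi1_{c'}=0$ whenever $\sigma$ has no zero on $c\times c'$.

A \emph{weight} is a non-negative function on $Q$ which is a finite linear combination of indicator functions of rectangles. Let $a_N$ and $b_N$ be the periodic functions of mean one on $\R$ that are proportional to the indicator functions of
$$
N^{-1}\Z+N^{-2}[-\tfrac1{10},\tfrac1{10}]\qquad\text{and}\qquad N^{-2}(\Z+\tfrac14)+N^{-2}[-\tfrac1{10},\tfrac1{10}],
$$
respectively. Note that $b_N\le5$. Consider the weight $w_N(p)=a_N(p_1)b_N(p_2)$. For $p,q$ in its support, $N^2p_1q_1$ is within $1/5$ of $\Z$ and $N^2(p_2+q_2)$ is within $1/5$ of $\Z+\frac12$. Hence
\begin{equation}
\label{eq:free}
|\sigma(p,q)|\ge\frac1{10N^2}\qquad(p,q\in\mathrm{supp}\,w_N).
\end{equation}
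Thus multiplying $\Phi$ by $w_N^{1/2}$ on both sides gives zero. In contrast, multiplying on only one side has almost no effect on its modulus.

\begin{lma}
\label{lma:radon}
The operator $\Phi$ is compact. For every weight $u$ the following hold as $N\to\infty$.
\begin{enumerate}
\item $\int u(w_N-1)\psi\to0$ and $\int u(w_N-1)\psi\,\Phi f\to0$ for $\psi\in C(Q)$, $f\in L^2(Q)$.
\item There are contractions $U_N$ with $\|(uw_N)^{1/2}\Phi-U_Nu^{1/2}\Phi\|\to0$.
\end{enumerate}
\end{lma}
\proof
Let $\|f\|\le1$ and regard $\Phi f$ as a function on $\R^2$. Its Fourier transform in the second variable is
$$
g_\omega(p_1)=\int_{-1}^1e^{-i\omega p_1s}\hat f(s,-\omega)\,ds .
$$
By Plancherel's theorem, $\|g_\omega\|^2=2\pi|\omega|^{-1}\|\hat f(\cdot,-\omega)\|^2$ and $\|g_\omega'\|\le|\omega|\,\|g_\omega\|$ in $L^2(\R)$. On an interval $I$ of length $1/N$ we have
$$
\int_Ia_N|g_\omega|^2\le\frac1N\max_I|g_\omega|^2\le\int_I|g_\omega|^2+\frac2N\int_I|g_\omega g_\omega'| .
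$$
Summing over such intervals gives
\begin{equation}
\label{eq:sieve}
\int_\R a_N|g_\omega|^2\le\Bigl(\frac{2\pi}{|\omega|}+\frac{4\pi}N\Bigr)\|\hat f(\cdot,-\omega)\|^2 .
\end{equation}

Split $\Phi f=f_{\rm low}+f_{\rm high}$ according to whether $|\omega|\le\Lambda$ or $|\omega|>\Lambda$. On $Q$ the function $f_{\rm low}$ and its gradient are bounded in terms of $\Lambda$ only. So $f_{\rm low}$ ranges over a relatively compact subset of $C(Q)$. By \eqref{eq:sieve} and $b_N\le5$,
$$
\int_Q|f_{\rm high}|^2\le\frac{2\pi}\Lambda,\qquad\int_Qw_N|f_{\rm high}|^2\le\frac{10\pi}\Lambda+\frac{20\pi}N .
$$
In particular $\Phi$ is compact.

The measures $uw_N\,dp$ have bounded mass and converge weakly to $u\,dp$, hence uniformly on compact subsets of $C(Q)$. We use this for the terms involving only $\psi$ and $f_{\rm low}$, and the Cauchy--Schwarz inequality for those involving $f_{\rm high}$. Letting first $N\to\infty$ and then $\Lambda\to\infty$, we obtain (1) and also
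$$
\|\Phi uw_N\Phi-\Phi u\Phi\|=\sup_{\|f\|\le1}\Bigl|\int u(w_N-1)|\Phi f|^2\Bigr|\to0 .
$$
So the modulus of $(uw_N)^{1/2}\Phi$ converges in norm to that of $u^{1/2}\Phi$. If $V_N$ and $V$ are the partial isometries in the polar decompositions of these operators, then $U_N=V_NV^*$ satisfies (2).
\endproof

\subsection{Encoding an arbitrary pattern}

We now remove the complement of a pattern one rectangle at a time.

\begin{prop}
\label{prop:encode}
Let $\Gamma\subseteq I\times J$ be a pattern with $I,J\subseteq\N$, and let $0<\eta<1$. There are weights $u_i,v_j$ with supports $X_i,Y_j$, unit vectors $\xi_i\in L^2(X_i)$ and $\zeta_j\in L^2(Y_j)$, and numbers $\delta_k>0$ such that, with $t_{ij}=u_i^{1/2}\Phi v_j^{1/2}/\|\Phi\|$,
\begin{enumerate}
\item $|\sigma|\ge\delta_{\min(i,j)}$ on $X_i\times Y_j$ whenever $(i,j)\notin\Gamma$;
\item the map $\Theta(z)=(z_{ij}t_{ij})$ on $\cK(\Gamma)$ satisfies $\|\Theta\|_\cb\le1+\eta$;
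\item the map $\Xi(z)=(z_{ij}\langle\xi_i,t_{ij}\zeta_j\rangle)$ on $\cK(\Gamma)$ satisfies $\|\Xi-\mathrm{id}\|_\cb\le\eta$.
\end{enumerate}
\end{prop}
\proof
Choose $\psi,\varphi\in C(Q)$ of $L^2$-norm one such that $\langle\psi,\Phi\varphi\rangle/\|\Phi\|$ is within $\eta/2$ of $1$. At every stage $\xi_i$ and $\zeta_j$ will be the normalizations of $u_i^{1/2}\psi$ and $v_j^{1/2}\varphi$. We start with all weights equal to $1$, so that $\|\Theta\|_\cb\le1$ and $\|\Xi-\mathrm{id}\|_\cb\le\eta/2$.

Let $I_1\times J_1,I_2\times J_2,\dots$ be a list of the rectangles
$$
\{k\}\times\{j\in J\mid j\ge k,\ (k,j)\notin\Gamma\},\qquad\{i\in I\mid i>k,\ (i,k)\notin\Gamma\}\times\{k\},
$$
with $k\in I$ and $k\in J$, respectively. They partition the complement of $\Gamma$, and each index lies in only finitely many of the sets $I_n$ and $J_n$. At step $n$ we multiply $u_i$ for $i\in I_n$, and $v_j$ for $j\in J_n$, by one and the same $w_N$.

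Let us compare the new maps $\Theta',\Xi'$ with the old ones as $N\to\infty$. Divide $I$ into finitely many classes according to membership of $I_1,\dots,I_n$, and similarly divide $J$. Both the old and the new weights are constant on classes. Let $U_i$ be the contraction given by Lemma \ref{lma:radon} for the old weight $u_i$ if $i\in I_n$, and let $U_i=1$ otherwise. Define $V_j$ in the same way from $v_j$.

If $(i,j)\notin I_n\times J_n$, at most one of $u_i,v_j$ is changed. Lemma \ref{lma:radon} and $\Phi=\Phi^*$ then give
$$
t'_{ij}=U_it_{ij}V_j^*+o(1),\qquad\langle\xi_i',t'_{ij}\zeta'_j\rangle=\langle\xi_i,t_{ij}\zeta_j\rangle+o(1),
$$
and the new normalizations are well defined for large $N$. The errors depend only on the classes of $i$ and $j$. The remaining pairs play no role, since elements of $\cK(\Gamma)$ vanish on $I_n\times J_n$. Therefore
$$
\Theta'(z)=\mathrm{diag}(U_i)\,\Theta(z)\,\mathrm{diag}(V_j)^*+\sum_{a,b}1_az1_b\otimes r_{ab},
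$$
where the sum runs over finitely many pairs of classes and $\|r_{ab}\|\to0$. It follows that $\|\Theta'\|_\cb\le\|\Theta\|_\cb+o(1)$, and in the same way $\|\Xi'-\Xi\|_\cb=o(1)$. We fix $N$ so large that both errors are below $2^{-n-1}\eta$.

Each weight is changed finitely often. So the maps stabilize on every finitely supported matrix, and the final weights satisfy (2) and (3). Supports only shrink, and the pairs outside $\Gamma$ with $\min(i,j)=k$ lie in two of the rectangles. Hence (1) follows from \eqref{eq:free}.
\endproof

Next we transfer this construction to a Riemannian manifold $M$, equipped with its volume measure and the relation $\cR_\eps$.

\begin{defn}
\label{defn:realized}
A pattern $\Gamma$ is \emph{realized} in $(M,\eps)$ if the following holds for any data as in Proposition \ref{prop:encode}. Each $X_i$ and each $Y_j$ has a finite Borel partition into cells, and to each cell $c$ one can assign a compact set $B_c\subseteq M$ with non-empty interior, such that for cells $c$ of $X_i$ and $c'$ of $Y_j$:
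\begin{enumerate}
\item if $\sigma$ has a zero on $c\times c'$, then $d<\eps$ on $B_c\times B_{c'}$;
\item if $(i,j)\notin\Gamma$, then $d>\eps$ on $B_c\times B_{c'}$.
\end{enumerate}
Cells of different partitions are regarded as distinct.
\end{defn}

\begin{lma}
\label{lma:transfer}
Let $(\Gamma_n)$ be a finite or countable family of patterns realized in $(M,\eps)$. Then the $c_0$-sum of the spaces $\cK(\Gamma_n)$ is an off-diagonal $C$-retract of $E(\cR_\eps)$ for every $C>1$.
\end{lma}
\proof
Consider first one pattern $\Gamma$. There are countably many cells, and each $L^2(B_c)$ is infinite-dimensional. Choosing orthonormal vectors inductively, we find isometries $L^2(c)\to L^2(B_c)$ with mutually orthogonal ranges in $L^2(M)$. They combine to isometries
$$
V:\bigoplus_iL^2(X_i)\to L^2(M),\qquad W:\bigoplus_jL^2(Y_j)\to L^2(M)
$$
with $V^*W=0$. Put
$$
Tz=V\Theta(z)W^*,\qquad Sy=\bigl(\langle V\xi_i,yW\zeta_j\rangle\bigr)_{ij}.
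$$
Each $t_{ij}$ is the finite sum of the compact operators $1_ct_{ij}1_{c'}$, which vanish unless $\sigma$ has a zero on $c\times c'$. By condition (1) and \eqref{eq:span}, $T$ takes values in $E(\cR_\eps)$. By condition (2), the complete contraction $S$ maps $E(\cR_\eps)$ into $\cK(\Gamma)$. We have $ST=\Xi$ and $S((Tz)^*)=0$. Replacing $S$ by $\Xi^{-1}S$ gives an off-diagonal retract with constant $(1+\eta)/(1-\eta)$.

For a family we use the same $\eta$ throughout, choose all ranges mutually orthogonal, and take direct sums. The map $S$ takes values in the $c_0$-sum because its argument is compact.
\endproof

\section{Operator systems of Riemannian manifolds at finite resolution}
\label{sect:manifolds}

From now on $M$ is a complete connected Riemannian manifold and $0<\eps<\inj(M)$. The distance function is then smooth near $\{d=\eps\}$.

\subsection{Universality in dimension five}

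The next two propositions find surfaces in $M$ between which $d-\eps$ behaves like $\sigma^2$. For a general metric this holds to leading order, which suffices for finite patterns.

\begin{prop}
\label{prop:finite}
If $\dim M\ge5$, every finite pattern is realized in $(M,\eps)$.
\end{prop}
\proof
Take $x_0,y_0$ at distance $\eps$, and put $\alpha(x)=d(x,y_0)-\eps$ and $\beta(y)=d(x_0,y)-\eps$. Complete these functions to coordinates $(x',\alpha)$ centered at $x_0$ and $(y',\beta)$ centered at $y_0$. The function $d-\eps-\alpha-\beta$ vanishes if $x=x_0$ or $y=y_0$. Up to terms of third order it is therefore a bilinear form in $(x',\alpha)$ and $(y',\beta)$.

The restriction of this form to $\alpha=\beta=0$ is non-degenerate. Indeed, $y\mapsto\nabla_xd(x_0,y)=-\exp_{x_0}^{-1}(y)/\eps$ is a diffeomorphism from the $\eps$-sphere about $x_0$ onto the unit sphere in $T_{x_0}M$. After a linear change of $y'$ we may assume that the restriction is $\langle x',y'\rangle$.

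Let $\theta>0$ be such that $\sigma^2\ge2\theta$ on $X_i\times Y_j$ for all $(i,j)\notin\Gamma$. As $x'$ and $y'$ have at least four components, we can define for small $r>0$
\begin{align*}
P_r(p)&=\bigl(r(p_1^2,\,p_1p_2,\,p_1,\,p_2,\,0,\dots,0),\ r^2(p_2^2-\theta)\bigr),\\
L_r(q)&=\bigl(r(q_1^2,\,-2q_1,\,-2q_1q_2,\,2q_2,\,0,\dots,0),\ r^2q_2^2\bigr).
\end{align*}
Expanding $\sigma^2$ we find, uniformly on $Q\times Q$,
$$
d(P_r(p),L_r(q))=\eps+r^2\bigl(\sigma(p,q)^2-\theta\bigr)+O(r^3).
$$
Choose the cells so small that $\sigma^2\le\theta/2$ on $c\times c'$ whenever $\sigma$ has a zero there. Pick points $p_c\in c$ and $q_{c'}\in c'$, and fix $r$ small. Then sufficiently small closed balls about $P_r(p_c)$ and $L_r(q_{c'})$ satisfy Definition \ref{defn:realized}.
\endproof

\begin{thm}
\label{thm:local}
If $\dim M\ge5$, every linear subspace $F\subseteq M_N(\C)$ is a $C$-retract of $E(\cR_\eps)$ for every $C>1$.
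\end{thm}
\proof
The space $F$ is a $1$-retract of the operator system $\C1+\widehat F\subseteq M_{2N}(\C)$. By Corollary \ref{corl:approx} this system is a $(1-\eta)^{-1}$-retract of $\cK(\cR)$ for a finite relation $\cR$, where $\eta>0$ is arbitrarily small. Now apply Proposition \ref{prop:finite} and Lemma \ref{lma:transfer}.
\endproof

In particular, every finite-dimensional Banach space is almost isometric to an almost contractively complemented subspace of $E(\cR_\eps)$. So the dual of $E(\cR_\eps)$ contains the spaces $\ell^\infty_k$ uniformly. Since the trace class has cotype $2$ \cite{TJ74}, $E(\cR_\eps)$ is not isomorphic to the compact operators, even as a Banach space.

For infinite patterns no error term can be allowed. In constant curvature the Veronese surface provides an exact configuration.

\begin{prop}
\label{prop:infinite}
If $M$ has constant curvature and $\dim M\ge5$, every pattern is realized in $(M,\eps)$.
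\end{prop}
\proof
Let $\widetilde M$ be the universal cover, $D\le\infty$ its diameter and $o\in\widetilde M$. Identify the five-dimensional Euclidean space of traceless real symmetric $3\times3$ matrices with a subspace of $T_o\widetilde M$. For $0\ne a\in\R^3$ put
$$
v(a)=\sqrt{\tfrac32}\Bigl(\frac{aa^t}{|a|^2}-\frac13\Bigr),\qquad\text{so that}\qquad\langle v(a),v(b)\rangle=\frac{3\langle a,b\rangle^2}{2|a|^2|b|^2}-\frac12 .
$$
These are unit vectors. The angle between $v(a)$ and $-v(b)$ is at least $\pi/3$, with equality if and only if $a\perp b$.

For $0<r_1,r_2<D$ and unit vectors $v,v'$, the law of cosines shows that the distance between $\exp_o(r_1v)$ and $\exp_o(r_2v')$ is a strictly increasing function of the angle between $v$ and $v'$. As $\eps<D$, continuity allows us to choose $r_1,r_2$ such that its value at $\pi/3$ is $\eps$. For small $\kappa>0$ let $P(p)$ and $L(q)$ be the projections to $M$ of
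$$
\exp_o\bigl(r_1v(\kappa p_1,\kappa^2p_2,1)\bigr)\qquad\text{and}\qquad\exp_o\bigl(-r_2v(-\kappa q_1,1,\kappa^2q_2)\bigr).
$$
The two vectors in $\R^3$ have inner product $\kappa^2\sigma(p,q)$, and the projection preserves distances below $\inj(M)$. Hence on $Q\times Q$
\begin{equation}
\label{eq:veronese}
d(P(p),L(q))\ge\eps,\qquad\text{with equality if and only if }\sigma(p,q)=0 .
\end{equation}

Use normal coordinates at $P(0)$ and $L(0)$, and let $e,e'$ be the unit vectors at these points that point towards each other. On small coordinate balls, $d$ is $2$-Lipschitz in each variable and decreases at rate at least $1/2$ in each of the directions $e$ and $e'$. We take $\kappa$ so small that $P(Q)$ and $L(Q)$ lie in the interior of these balls.

By \eqref{eq:veronese} and compactness there is a decreasing sequence of small numbers $\tau_k>0$ such that
$$
d(P(p),L(q))\ge\eps+5\tau_k\qquad\text{whenever }|\sigma(p,q)|\ge\delta_k .
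$$
Cut $X_i$ into cells $c$ for which $P(c)$ has coordinate diameter at most $\tau_i/20$. Pick $p_c\in c$, and let $B_c$ be the closed coordinate ball of radius $\tau_i/20$ about $P(p_c)+\tau_ie$. Treat $Y_j$ in the same way, using $L$, $\tau_j$ and $e'$.

Let $x\in B_c$ and $y\in B_{c'}$. Then $x$ is within $\tau_i/10$ of $P(p)+\tau_ie$ for every $p\in c$, and similarly for $y$. If $\sigma$ has a zero on $c\times c'$, this gives
$$
d(x,y)\le\eps-\tfrac12(\tau_i+\tau_j)+\tfrac15(\tau_i+\tau_j)<\eps .
$$
If $(i,j)\notin\Gamma$ and $k=\min(i,j)$, it gives $d(x,y)\ge\eps+5\tau_k-\frac{11}5(\tau_i+\tau_j)>\eps$.
\endproof

\subsection{Discretization}

We also need a retraction in the opposite direction. Averaging over the cells of a partition does not provide one, since it moves kernels across the boundary of $\cR_\eps$. We use instead operators which at each scale push supports inwards.

\begin{prop}
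\label{prop:discrete}
Let $M$ be closed or of constant curvature, and of any dimension $n\ge1$. Then $E(\cR_\eps)\prec\cK(\Gamma)$ for some pattern $\Gamma$.
\end{prop}
\proof
Given $x_0,y_0$ at distance $\eps$, use normal coordinates at both points. Let $e,e'$ be the unit vectors pointing towards each other, and consider the cones
$$
\cC=\{se+u\mid|u|\le s/2\},\qquad\cC'=\{se'+u\mid|u|\le s/2\}.
$$
There is $h>0$ such that, within the coordinate balls of radius $20h$, the distance $d(x,y)$ does not increase when $x$ moves by a vector in $\cC$ or $y$ moves by a vector in $\cC'$. By compactness of $M$, or by two-point homogeneity of its universal cover, $h$ can be taken independent of $(x_0,y_0)$.

A maximal $h/8$-separated set gives a Borel partition of $M$ into sets of diameter at most $h/4$. By a volume count, each is within distance $\eps$ of a bounded number of others. The pairs $(U,V)$ of these sets with $d(U,V)<\eps$ therefore split into finitely many matchings. It follows that $E(\cR_\eps)$ is completely isomorphic to the $c_0$-sum of the corners $1_UE(\cR_\eps)1_V$. So it suffices to show that each corner is a retract of some $\cK(\Gamma)$ with an absolute constant.

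If $U\times V\subseteq\cR_\eps$, the corner consists of all compact operators from $L^2(V)$ to $L^2(U)$. Otherwise $U$ and $V$ lie in the $h$-balls about two points $x_0,y_0$ at distance $\eps$. After multiplying by the square roots of the volume densities we may use Lebesgue measure in both charts.

For $k\ge0$ put $h_k=2^{-k}h$. Let $m_k$ be convolution on $L^2(\R^n)$ with the uniform probability measure on the segment $[h_k,2h_k]e$, and let $m_{-1}=0$. Define
$$
a_k=m_k-m_{k-1},\qquad b_k=3(m_k+m_{k-1})-2(m_k^2+m_km_{k-1}+m_{k-1}^2).
$$
The kernel of $a_k$ is supported in $[h_k,4h_k]e$, and that of $b_k$ in $[h_k,8h_k]e$. We have
\begin{equation}
\label{eq:calderon}
\sum_{k=0}^Kb_ka_k=3m_K^2-2m_K^3\to1\quad\text{strongly.}
\end{equation}
Let $\omega$ be the frequency in the direction $e$. The symbol of $m_k$ is bounded by $1$, equals $1+O(h_k|\omega|)$, and is $O(1/(h_k|\omega|))$. The polynomials defining $a_k$ and $b_k$ vanish at $(0,0)$ and at $(1,1)$. For $k\ge1$ their symbols are therefore $O(\min(h_k|\omega|,1/(h_k|\omega|)))$. Consequently $\sum a_k^*a_k$ and $\sum b_kb_k^*$ are bounded by an absolute constant.

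For each $k$ tile $\R^n$ by cubes of diameter $h_k/2$, and keep those meeting the closed ball of radius $5h$. Let $\alpha$ run over the cubes of all levels, with level $k(\alpha)$ and center $x_\alpha$. Define
\begin{align*}
A&:L^2(U)\to\bigoplus_\alpha L^2(\alpha),&A\xi&=(1_\alpha a_{k(\alpha)}\xi)_\alpha,\\
B&:\bigoplus_\alpha L^2(\alpha)\to L^2(U),&B\bigl((f_\alpha)_\alpha\bigr)&=1_U\sum_\alpha b_{k(\alpha)}f_\alpha .
\end{align*}
Their norms are bounded by an absolute constant, and $BA=1$ by \eqref{eq:calderon}. At each level the kernels shift by at least twice the diameter of the cubes. This has two consequences, in which all points involved lie in the ball of radius $20h$:
\begin{enumerate}
\item if $\xi$ is supported in a compact set $K\subseteq U$ and $(A\xi)_\alpha\ne0$, then $x_\alpha\in K+\cC$;
\item $B$ maps $L^2(\alpha)$ to functions supported in a compact subset of $x_\alpha+\cC$.
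\end{enumerate}
Construct $A',B'$ and cubes $\beta$ with centers $y_\beta$ in the same way for $V$ and $e'$.

Choose orthonormal bases in all $L^2(\alpha)$ and $L^2(\beta)$. Let $\Gamma$ consist of the pairs of basis vectors for which $d(x_\alpha,y_\beta)<\eps$. By (1), \eqref{eq:span} and the monotonicity of $d$ along the cones, $z\mapsto AzA'^*$ maps the corner into $\cK(\Gamma)$. By (2), $w\mapsto BwB'^*$ maps $\cK(\Gamma)$ into the corner. The second map is a left inverse of the first.
\endproof

\subsection{The isomorphism theorems}

\begin{thm}
\label{thm:milutin}
Let $M$ be a complete manifold of constant curvature with $\dim M\ge5$, and let $0<\eps<\inj(M)$. Then there is a $*$-preserving complete isomorphism
$$
E(\cR_\eps)\cong E(\Rado).
$$
Moreover, this space has as a retract the operator system of every countable tolerance relation, and that of every closed Riemannian manifold at every resolution below its injectivity radius.
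\end{thm}
\proof
Let $\cU=c_0(E(\Rado))$. This space is of the form $\cK(\Gamma)$ and is completely isometric to $c_0(\cU)$. By Example \ref{ex:rado} every $\cK(\Gamma')$ is a retract of $\cU$, so $E(\cR_\eps)\prec\cU$ by Proposition \ref{prop:discrete}. Conversely, $\cU$ is an off-diagonal retract of $E(\cR_\eps)$ by Proposition \ref{prop:infinite} and Lemma \ref{lma:transfer}. Lemma \ref{lma:pel} gives $E(\cR_\eps)\cong\widehat\cU$. By Example \ref{ex:rado} the same lemma gives $E(\Rado)\cong\widehat\cU$. The last statement follows from Example \ref{ex:rado} and Proposition \ref{prop:discrete}.
\endproof

\begin{thm}
\label{thm:weak}
Let $M$ be any closed Riemannian manifold with $\dim M\ge5$, and let $0<\eps<\inj(M)$. Then there is a $*$-preserving complete isomorphism between the weak* closures of $E(\cR_\eps)$ and $E(\Rado)$.
\end{thm}
\proof
Let $E$ be either of the two systems. As $E$ consists of compact operators, its weak* closure is the bidual $E^{**}$. Let $\cU_0$ be the $c_0$-sum of the spaces $\cK(\Gamma)$ over all finite patterns, each repeated countably many times. Then $\cU=\cU_0^{**}$ is the corresponding $\ell^\infty$-sum, and it is completely isometric to $\ell^\infty(\cU)$.

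By Proposition \ref{prop:finite} and Lemma \ref{lma:transfer}, or by Example \ref{ex:rado}, $\cU_0$ is an off-diagonal retract of $E$. Passing to biduals, $\cU$ is an off-diagonal retract of $E^{**}$.

On the other hand $E^{**}\prec\cK(\Gamma)^{**}$ for some pattern $\Gamma$. This is trivial for $E(\Rado)$ and follows from Proposition \ref{prop:discrete} for $E(\cR_\eps)$. The space $\cK(\Gamma)^{**}$ consists of the bounded matrices vanishing outside $\Gamma$. It is a $1$-retract of $\cU$: send a matrix to the sequence of its finite truncations, and return by a weak* limit along a free ultrafilter. Lemma \ref{lma:pel} now gives $E^{**}\cong\widehat\cU$ in both cases.
\endproof

\begin{ex}
Theorem \ref{thm:milutin} applies to Euclidean and hyperbolic spaces, round spheres and flat tori in all dimensions from five on. For the unit sphere the propagation number is $\lceil\pi/\eps\rceil$ \cite[Section 4.2]{CS22}, and this number is invariant under stable equivalence \cite[Proposition 2.42]{CS21}. So a single complete isomorphism class contains infinitely many stably inequivalent systems. In particular, the isomorphisms cannot in general respect both the matrix norms and the matrix order.
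\end{ex}

\begin{rem}
The proof of Proposition \ref{prop:infinite} uses the metric only near one geodesic segment of length $\eps$. Theorem \ref{thm:milutin} therefore also holds for every closed manifold of dimension at least five whose curvature is constant near such a segment. We do not know whether it holds for all metrics, nor what happens in dimensions two, three and four.
\end{rem}

\end{document}
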